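# Concentration of the centered relative entropy from Hadamard's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhatt and Pensia bounded the moment generating function of the centered multinomial likelihood-ratio statistic. Agrawal removed their logarithmic factors using the theory of negative association. We give a short, self-contained proof of the stronger bound. The dependence between the counts is handled by a single determinant, and the only outside result used is Hadamard's inequality.

## 1. The theorem and earlier work

Let $X=(X_1,\dots,X_k)\sim\mathrm{Multinomial}(n,p)$, and let

$$
Z=2n\,D(X/n\,\|\,p)=2\sum_{i=1}^k X_i\log\frac{X_i}{np_i},
$$

where terms with $X_i=0$ are zero.

**Theorem.** For every $n\ge1$, every probability vector $p=(p_1,\dots,p_k)$ and every real $t<1/4$,

$$
\log \mathbb E\,e^{t(Z-\mathbb EZ)}\le\frac{16\,k\,t^2}{1-4t}. \tag{1}
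$$

In particular, the left side is at most $32kt^2$ for $|t|\le1/8$.

The main theorem of Bhatt and Pensia [4, Theorem 1] states that there are absolute constants $C,c>0$ such that, whenever $k\ge2$ and $\min_i p_i\ge\alpha>0$,

$$
\log \mathbb E\,e^{t(Z-\mathbb EZ)}\le Ck\log^4(k/\alpha)\,t^2\qquad\text{for all } n \text{ and all } |t|\le1/c .
$$

Since $\alpha\le1/k$, we have $\log(k/\alpha)\ge\log4>1$. So (1) gives their theorem in full, with $C=32$ and $c=8$.

**Earlier work.** Mardia, Jiao, Tánczos, Nowak and Weissman [8] proved that $\operatorname{Var}Z=O(k)$ and conjectured the corresponding exponential concentration. Agrawal [1] bounded the uncentered moment generating function. Bhatt and Pensia build on that bound by induction on $k$. They treat three ranges of $n$ separately, using bounded differences, Bernstein polynomials and Taylor estimates for $\mathbb EZ$.

The strongest result and simplest proof that I know of are due to Agrawal [2], who proved (1) with the same constants, together with a variant stated in terms of the gamma distribution. His reduction to a single count has three stages:

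1. Cut each summand into an increasing part and a decreasing part.
2. Separate the two resulting sums by Cauchy–Schwarz.
3. Factor each of the two moment generating functions using results of Joag-Dev and Proschan [7]: multinomial counts are negatively associated, monotone maps preserve negative association, and negatively associated variables satisfy a product inequality.

He then estimates the $2k$ pieces from Hoeffding's binomial tail bound.

**What is new.** The contribution is the proof, not the bound. All three stages above are replaced by one observation: *for a single draw, the decoupling inequality we need is Hadamard's inequality for a rank-one perturbation of the identity.* A one-line induction extends it to $n$ draws. It applies to arbitrary positive functions, so nothing has to be split and no theory of negative dependence is needed. What remains is a routine estimate for one binomial variable, where I follow [2].

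The decoupling inequality itself belongs to a known family. Carlen, Lieb and Loss proved its analogues for the sphere [5] and for permutations [6]. Barthe, Cordero-Erausquin, Ledoux and Maurey [3, §4.2.3] used semigroups to treat multivariate hypergeometric laws, of which the multinomial is a limit. I have not seen the determinant proof, or this application, elsewhere. No result from the references is used below.

## 2. Proof

Hadamard's inequality says that $|\det M|$ is at most the product of the Euclidean lengths of the columns of $M$. That is, the volume of a parallelepiped is at most the product of its edge lengths.

**Lemma.** For any functions $f_1,\dots,f_k:\{0,1,2,\dots\}\to(0,\infty)$,

$$
\mathbb E\prod_i f_i(X_i)\le\prod_i\sqrt{\mathbb E f_i(X_i)^2}. \tag{2}
$$

*Proof.* First let $n=1$. Rescale so that $f_i(0)=1$, and put $a_i=f_i(1)$. Define $u,v\in\mathbb R^k$ by $u_i=\sqrt{p_i}$ and $v_i=(a_i-1)\sqrt{p_i}$, and let $M=I+uv^{\mathsf T}$. Then

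$$
\det M=1+u\cdot v=\sum_i p_ia_i=\mathbb E\prod_i f_i(X_i).
$$

The $i$th column of $M$ is $e_i+v_iu$. Since $|u|=1$, its squared length is

$$
1+2u_iv_i+v_i^2=1-p_i+p_ia_i^2=\mathbb E f_i(X_i)^2 .
$$

So (2) is Hadamard's inequality for $M$.

For $n>1$, write $X=Y+B$, where $Y$ counts the first $n-1$ draws and $B$, independent of $Y$, counts the last. Put $g_i(y)=\sqrt{\mathbb E f_i(y+B_i)^2}$. Apply the case $n=1$ conditionally on $Y$, and then the induction hypothesis:

$$
\mathbb E\prod_i f_i(Y_i+B_i)\le\mathbb E\prod_i g_i(Y_i)\le\prod_i\sqrt{\mathbb E g_i(Y_i)^2}=\prod_i\sqrt{\mathbb E f_i(X_i)^2}.\qquad\square
$$

*Proof of the Theorem.* Discard the letters with $p_i=0$, which leaves $Z$ unchanged and only decreases $k$. Put

$$
\lambda_i=np_i,\qquad h_i(x)=x\log\frac{x}{\lambda_i}-x+\lambda_i\ \ge0,\qquad H_i=h_i(X_i).
$$

Since $\sum_iX_i=\sum_i\lambda_i$, we have $Z=2\sum_iH_i$. Set $s=4t<1$. The Lemma, with $f_i(x)=e^{2t(h_i(x)-\mathbb EH_i)}$, gives

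$$
\log\mathbb E\,e^{t(Z-\mathbb EZ)}\le\frac12\sum_i\log\mathbb E\,e^{s(H_i-\mathbb EH_i)}. \tag{3}
$$

The function $h_i$ is the exponent in the usual Chernoff bound for $X_i$. Indeed, $\mathbb E\,r^{X_i}=(1+p_i(r-1))^n\le e^{\lambda_i(r-1)}$ for $r\ge0$, with $0^0=1$. Markov's inequality for $r^{X_i}$ at $r=x/\lambda_i$ therefore gives

$$
\mathbb P(X_i\ge x)\le e^{-h_i(x)}\quad(x\ge\lambda_i),\qquad\quad
\mathbb P(X_i\le x)\le e^{-h_i(x)}\quad(0\le x\le\lambda_i).
$$

Given $y\ge0$, apply this on each side of $\lambda_i$ to the nearest integer $x\ge0$ with $h_i(x)>y$, if there is one. We obtain $\mathbb P(H_i>y)\le2e^{-y}$.

Now $\log z\le z-1$, and $s(e^{sy}-1)\ge0$ for either sign of $s$. Hence

$$
\begin{aligned}
\log\mathbb E\,e^{s(H_i-\mathbb EH_i)}
&\le\mathbb E\big[e^{sH_i}-1-sH_i\big]
=\int_0^\infty s(e^{sy}-1)\,\mathbb P(H_i>y)\,dy\\
&\le 2\int_0^\infty s(e^{sy}-1)\,e^{-y}\,dy=\frac{2s^2}{1-s}.
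\end{aligned}
$$

So the right side of (3) is at most $ks^2/(1-s)$, which is (1). $\square$

## 3. Remarks

**Tail bounds.** For $x>0$, apply Markov's inequality to (1) with $t=\frac{\sqrt x}{4(\sqrt k+\sqrt x)}$ and with $t=-\frac14\sqrt{x/k}$. This gives, respectively,

$$
\mathbb P\big(Z-\mathbb EZ\ge8\sqrt{kx}+4x\big)\le e^{-x},\qquad
\mathbb P\big(Z-\mathbb EZ\le-8\sqrt{kx}\big)\le e^{-x}.
$$

**Sharpness.** If all $p_i>0$, then $Z$ converges in law to $\chi^2_{k-1}$ as $n\to\infty$. The limit has variance $2(k-1)$, so the order $kt^2$ is optimal. The $L^2$ norms in (2) cannot be replaced by $L^q$ norms with $q<2$, because for $k=2$ and $f_2(x)=f_1(n-x)$ there is equality in (2) for every $f_1$.

**Other statistics.** Inequality (3) uses nothing about the shape of $h_i$. For arbitrary real functions $\varphi_i$ and $S=\sum_i\varphi_i(X_i)$, the Lemma gives

$$
\log\mathbb E\,e^{t(S-\mathbb ES)}\le\frac12\sum_i\log\mathbb E\,e^{2t(\varphi_i(X_i)-\mathbb E\varphi_i(X_i))}.
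$$

This also covers oscillating summands, such as the parity of $X_i$, whose increasing and decreasing parts can fluctuate much more than the summand itself.
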